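\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage{mathptmx}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem*{sharptheorem}{Theorem A\#}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Null}{\operatorname{Null}}

\begin{document}

\title[Vertices of Newton--Okounkov bodies]{Vertices of Newton--Okounkov bodies on surfaces: a dimension count}
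\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moyano-Fern\'andez, Nickel and Ro\'e proved that the Newton--Okounkov body of a big divisor $D$ on a normal projective surface $S$ has at most $2\rho_D(S)+2$ vertices for every rank 2 valuation, where $\rho_D(S)$ is the Picard number of $S$ relative to $D$.

We give a short proof, starting from the definition of the body. Each vertical slice determines a nef class, and the span of the classes to the right of a moving vertical line loses dimension whenever the line passes a vertex. Neither Zariski chambers nor prior knowledge that the body is a polygon are needed.

We also shorten the proof of their characterization of surfaces of Picard number 1.
\end{abstract}

\maketitle

\section{Introduction}

The convex bodies that A.~Okounkov used to study multiplicities of representations \cite{Ok96} became a general tool in algebraic geometry through the work of R.~Lazarsfeld and M.~Musta\c{t}\u{a} \cite{LM09} and of K.~Kaveh and A.~Khovanskii \cite{KK12}. On a projective surface $S$, a big divisor $D$ and a rank 2 valuation $v$ of $K(S)$ determine a compact convex set $\Delta_v(D)\subset\bbR^2$. Lazarsfeld and Musta\c{t}\u{a} computed it from Zariski decompositions, and A.~K\"uronya, V.~Lozovanu and C.~Maclean \cite{KLM12} showed that it is a polygon. When $S$ is smooth, of Picard number $\rho(S)$, and $v$ comes from a flag on $S$, J.~Ro\'e and T.~Szemberg \cite{RS} bounded the number of vertices by $2\rho(S)+1$.

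In general $v$ comes from a flag only after blowing up $S$, and arbitrarily many blowups may be needed. J.~J.~Moyano-Fern\'andez, M.~Nickel and J.~Ro\'e \cite{MNR} discovered that this raises the bound by only one. The purpose of this note is to give a simpler proof of their result.

\begin{introtheorem}[\cite{MNR}]\label{thm:A}
If $D$ is a big divisor on a smooth projective surface $S$ and $v$ is any rank 2 valuation of $K(S)$, then $\Delta_v(D)$ is a polygon with at most $2\rho(S)+2$ vertices.
\end{introtheorem}

They also showed that the number of vertices detects Picard number 1.

\begin{introtheorem}[\cite{MNR}]\label{thm:B}
Fix an ample divisor $D$ on a smooth projective surface $S$. If $\rho(S)=1$, then both triangles and quadrilaterals occur among the bodies $\Delta_v(D)$. If $\rho(S)>1$, then some $\Delta_v(D)$ has five or more vertices.
\end{introtheorem}

Their conjecture that, for ample $D$, every number of vertices from $3$ to $2\rho(S)+2$ occurs is proved in a recent preprint of Y.~Yu \cite{Yu}, which takes the upper bound from \cite{MNR}.
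\medskip

The full form of the upper bound allows singularities and discounts the curves orthogonal to the positive part $P_D$ of $D$. Write $\Null(P)$ for the set of irreducible curves $E$ with $P\cdot E=0$.

\begin{definition}[\cite{MNR}]
For a big divisor $D$ on a smooth projective surface $S$, put $\rho_D(S)=\rho(S)-\#\Null(P_D)$. If $S$ is only normal and $D$ is Cartier, this number is computed for the pullback of $D$ to any resolution of $S$ (see Remark~\ref{rem:model}).
\end{definition}

\begin{sharptheorem}[{\cite[Theorem 3.2]{MNR}}]
If $D$ is a big Cartier divisor on a normal projective surface $S$ and $v$ is any rank 2 valuation of $K(S)$, then $\Delta_v(D)$ is a polygon with at most $2\rho_D(S)+2$ vertices.
\end{sharptheorem}

This contains Theorem~\ref{thm:A}, since $\rho_D(S)\le\rho(S)$ for smooth $S$.

Let $C$ be the curve of the flag, and let $D-tC=P_t+N_t$ be the Zariski decomposition. The proof in \cite{MNR} attaches to each interior vertex a curve that enters $N_t$ at that vertex, shows by a local analysis of the wall crossing that this curve can be chosen outside $\Null(P_D)$, and then counts curves. It builds on the Zariski chambers of \cite{BKS}, the description of the vertices in \cite{KLM12,RS}, and a reduction to nef divisors from \cite{KL17}.

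We look instead at the vector spaces
\[
V_t=\operatorname{span}\{[P_u] : u\ge t\}\subset N^1(S)_\bbR .
\]
They decrease by definition, and $V_t$ is orthogonal to $N_t$. If a vertex lies between two abscissas $s<t$, then $P_s\cdot N_t\ne0$, so $V_s\ne V_t$. The first space has dimension at most $\rho_D(S)+1$, and the bound follows. The argument compares rational values of $t$ on either side of a vertex, so there is no need to study the vertex itself, or to know that vertices are isolated.

Several ingredients come from earlier work. The formula for the slices of the body is \cite[Theorem 6.4]{LM09}; we include a direct proof, which reduces it to the case of an ample divisor (compare \cite[Section 3]{KLM12}). The minimality of the negative part goes back to Zariski \cite{Zar62} and is the basis of Bauer's construction \cite{Bau09}. It was used in \cite[Proposition 2.1]{KLM12} to show that $N_t$ increases. Lemma~\ref{lem:key}(1) is a computation that appears, for $s=0$, in the proof of \cite[Theorem 3.2]{MNR}, and Lemma~\ref{lem:key}(2) is an elementary form of the linearity of Zariski decompositions on chambers \cite{BKS}. Trading one dimension for a second rightmost vertex is an idea of \cite{RS}. Our contribution is the count by $\dim V_t$, which makes these ingredients suffice.

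Section~\ref{sec:prelim} collects the known facts that we use and proves those that are not classical. Section~\ref{sec:bound} contains the proof of Theorem~A\#. In Section~\ref{sec:node}, which is not needed for the upper bound, we prove Theorem~\ref{thm:B}. We do not revisit the finer invariant $mv(D)$ of \cite{MNR}.

The ground field is $\bbC$ throughout.

\section{Newton--Okounkov bodies and Zariski decompositions}
\label{sec:prelim}

Curves are reduced and irreducible. We use freely the basic properties of big divisors \cite[Section 2.2]{La}: bigness is an open numerical condition, a big divisor is the sum of an ample and an effective $\bbQ$-divisor (Kodaira's lemma), and a big and nef divisor has positive self-intersection.

By Zariski's theorem (\cite{Zar62}, see \cite[2.3.19 and 2.3.21]{La}), every big $\bbQ$-divisor $B$ on a smooth projective surface is a sum of $\bbQ$-divisors
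\[
B=P+N,\qquad P\text{ big and nef},\quad N\ge0,\quad P\cdot N=0 .
\]
We call any such expression a \emph{Zariski decomposition}. Since $P$ is nef, all components of $N$ belong to $\Null(P)$. The following consequences of the Hodge Index Theorem are standard.

\begin{lemma}\label{lem:hodge}
Let $B=P+N$ be a Zariski decomposition.
\begin{enumerate}
\item The numerical classes of the curves in $\Null(P)$ are linearly independent.
\item If $G$ is an effective $\bbQ$-divisor and $B-G$ is nef, then $G\ge N$. In particular the decomposition is unique.
\end{enumerate}
\end{lemma}

\begin{proof}
As $P^2>0$, every nonzero effective $F$ with $P\cdot F=0$ has $F^2<0$. A nontrivial rational relation among the curves in $\Null(P)$ can be written $F\equiv F'$, with $F\neq0$ and $F'$ effective and without common components. It would give $F^2=F\cdot F'\ge0$, so there is none. For (2), write $N-G=F-F'$ with $F,F'$ effective and without common components. Then $F\le N$, so $P\cdot F=0$ and
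\[
0\le(B-G)\cdot F=(P+F-F')\cdot F\le F^2 .
\]
Hence $F=0$.
\end{proof}

Let $D$ be a big Cartier divisor on a normal projective surface $S$. Let $v$ be a rank 2 valuation of $K(S)$, trivial on $\bbC$, with its value group identified with $\bbZ^2_{\mathrm{lex}}$. The \emph{Newton--Okounkov body} is the closed convex set
\[
\Delta_v(D)=\overline{\{v(f)/k \,:\, k\ge1,\ 0\ne f\in H^0(S,kD)\subset K(S)\}}\subset\bbR^2 .
\]
By a \emph{vertex} we mean an extreme point.

A \emph{flag} on a smooth surface consists of a curve $C$ and a smooth point $p$ of $C$. It defines a linear map on $\bbQ$-divisors,
\[
v(aC+G')=\bigl(a,\ord_p(G'|_C)\bigr)\qquad(C\text{ not a component of }G'),
\]
and the \emph{flag valuation} $f\mapsto v(\operatorname{div}f)$.

\begin{remark}\label{rem:model}
It is enough to prove Theorem~A\# for flag valuations on smooth surfaces. Indeed, by classical valuation theory (see \cite[Theorem 2.9]{CFKLRS}), for every $v$ there is a birational morphism $\pi:\tilde S\to S$ from a smooth projective surface on which $v$ is a flag valuation, up to an automorphism of $\bbZ^2$. The automorphism does not change the number of vertices, and $\Delta_v(\pi^*D)=\Delta_v(D)$ because $S$ is normal.

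The number $\rho_D$ is the same on all smooth models over $S$. To see this, let $\sigma$ be the blowup of a point on a smooth surface. The pullback of a Zariski decomposition $P+N$ is again one, and $\Null(\sigma^*P)$ consists of the exceptional curve and the strict transforms of the curves in $\Null(P)$. Thus $\rho$ and $\#\Null$ both grow by one. Any two smooth models are dominated by a third through such blowups.
\end{remark}

\begin{notation}\label{notation}
Until the end of Section~\ref{sec:bound}, $S$ is smooth, $v$ is given by a flag $(C,p)$, and $D=P_D+N_D$ is the Zariski decomposition of a big divisor.
\begin{itemize}
\item[$\diamond$] $\Delta$ is the closure of $\{v(G):0\le G\sim_\bbQ D\}$. It is the translate of $\Delta_v(D)$ by $v(D)$. Its \emph{slice} at $t$ is $\Delta\cap(\{t\}\times\bbR)$.
\item[$\diamond$] $\nu=\ord_C N_D$, $\ \mu=\sup\{t: D-tC\text{ is big}\}$, and $T=[\nu,\mu)\cap\bbQ$.
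\item[$\diamond$] For $t\in T$, the Zariski decomposition of $D-tC$ is $P_t+N_t$, and $M_t=tC+N_t=D-P_t$.
\item[$\diamond$] $\cM$ is the set of effective $\bbQ$-divisors $M$ such that $D-M$ is nef. It is closed under rational convex combinations.
\item[$\diamond$] For $M\in\cM$, $I(M)$ is the vertical segment with lower end $v(M)$ and length $(D-M)\cdot C$. Its ends are affine functions of $M$.
\end{itemize}
Since $D-\nu C=P_D+(N_D-\nu C)$ is a Zariski decomposition of a big divisor, we have $\nu\in T$, $P_\nu=P_D$ and $M_\nu=N_D$.
\end{notation}

\begin{lemma}\label{lem:M}
For $t\in T$, the divisor $M_t$ is the smallest $M\in\cM$ with $\ord_CM\ge t$, and $C$ is not a component of $N_t$. Moreover, $M_t$ is nondecreasing and continuous in $t$.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:hodge}(2) for $B=D-tC$, and it implies that $M_t$ is nondecreasing. Some rational convex combination of $M_\nu$ and $M_t$ has order exactly $t$ along $C$, so minimality gives $\ord_CM_t=t$. Finally, for $s\le t<u$ in $T$ and $\lambda=(t-s)/(u-s)$, minimality gives $M_t\le(1-\lambda)M_s+\lambda M_u$. Hence $0\le M_t-M_s\le\lambda M_u$, which proves continuity.
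\end{proof}

\begin{proposition}[Lazarsfeld--Musta\c{t}\u{a}]\label{pro:slices}
The set $\Delta$ is compact and projects onto $[\nu,\mu]$. Its slice at $t\in T$ is the segment $I(M_t)$, of length $P_t\cdot C$.
\end{proposition}

\begin{proof}
We first show that $I(M)\subset\Delta$ for all $M\in\cM$. By Kodaira's lemma there is $M'\in\cM$ with $D-M'$ ample. Since $\Delta$ is closed, we may replace $M$ by $(1-\varepsilon)M+\varepsilon M'$ and assume that $A=D-M$ is ample. Let $k$ be large and divisible. For each $H\in|kA|$, the point $v(M)+v(H)/k$ lies in $\Delta$. If $H$ misses $p$, this point is the lower end of $I(M)$. By Riemann--Roch on $C$, some nonzero section of $\cO_C(kA)$ vanishes at $p$ to an order between $kA\cdot C-p_a(C)$ and $kA\cdot C$, and by Serre vanishing it lifts to $S$. The resulting points of $\Delta$ tend to the upper end of $I(M)$ as $k\to\infty$. By convexity, $I(M)\subset\Delta$.

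Conversely, let $0\le G\sim_\bbQ D$ and $v(G)=(t,y)$. Then $G\in\cM$, so $G\ge N_D$ and $t\ge\nu$. Since $G-tC$ is effective and does not contain $C$, we also have $t\le\mu$ and $0\le y\le(D-tC)\cdot C$. Together with the first paragraph, this proves the first assertion. If $t<\mu$, then by Lemma~\ref{lem:M} the divisor $G-M_t\sim_\bbQ P_t$ is effective and does not contain $C$. Its restriction to $C$ has order between $0$ and $P_t\cdot C$ at $p$, so $v(G)\in I(M_t)$. Every point of $\Delta$ is a limit of points $v(G)$, so by the continuity of $M_t$ the whole slice at any $t\in T$ lies in $I(M_t)$.
\end{proof}

\section{The bound on the number of vertices}
\label{sec:bound}

We call a vertex of $\Delta$ \emph{leftmost}, \emph{rightmost} or \emph{interior} according as its abscissa is $\nu$, is $\mu$, or lies in between. Interior vertices are detected by a single intersection number.

\begin{lemma}\label{lem:key}
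Let $s\le t$ be in $T$.
\begin{enumerate}
\item Every curve $E\ne C$ in $\Null(P_s)$ belongs to $\Null(P_t)$. In particular, $P_t\cdot N_s=0$.
\item If $\Delta$ has a vertex with abscissa in $(s,t)$, then $P_s\cdot N_t\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear if $E$ is a component of $N_t$. Otherwise $E$ is not a component of $M_t$, hence not of the effective divisor $M_t-M_s=P_s-P_t$. Therefore $0\le P_t\cdot E\le P_s\cdot E=0$. The last claim follows because $C$ is not a component of $N_s$.

(2) Suppose that $P_s\cdot N_t=0$. By (1), both $P_s$ and $P_t$ are then orthogonal to both $N_s$ and $N_t$. So for rational $\lambda\in[0,1]$ and $u=(1-\lambda)s+\lambda t$,
\[
D-uC=\bigl((1-\lambda)P_s+\lambda P_t\bigr)+\bigl((1-\lambda)N_s+\lambda N_t\bigr)
\]
is the Zariski decomposition, and $M_u$ is affine in $u$. By Proposition~\ref{pro:slices}, the lower and upper boundaries of $\Delta$ are affine at the rational points of $(s,t)$. As $\Delta$ is convex they are continuous on $(s,t)$, hence affine there, and no vertex lies over this interval.
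\end{proof}

By Remark~\ref{rem:model}, the next statement implies Theorem~A\#.

\begin{theorem}\label{thm:bound}
Let $\ell,r\in\{1,2\}$ be the numbers of leftmost and rightmost vertices of $\Delta$. The interior vertices lie on at most $\rho_D(S)+2-\ell-r$ vertical lines. Consequently, $\Delta$ is a polygon with at most
\[
2\rho_D(S)+4-\ell-r\ \le\ 2\rho_D(S)+2
\]
vertices.
\end{theorem}

\begin{proof}
For $t\in T$, let $V_t\subset N^1(S)_\bbR$ be the span of the classes of the $P_u$ with $u\in T$, $u\ge t$. These spaces are nonzero and decrease as $t$ grows. By Lemma~\ref{lem:key}(1), $V_t$ is orthogonal to $\Null(P_t)\setminus\{C\}$, and in particular to $N_t$.

Let $x_1<\dots<x_m$ be any abscissas of interior vertices, with $m\ge0$, and choose $t_i\in T$ such that
\[
\nu=t_0<x_1<t_1<\dots<x_m<t_m .
\]
By Lemma~\ref{lem:key}(2), $P_{t_{i-1}}$ is not orthogonal to $N_{t_i}$, so its class is not in $V_{t_i}$. Thus
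\begin{equation}\label{eq:chain}
V_{\nu}\supsetneq V_{t_1}\supsetneq\dots\supsetneq V_{t_m}.
\end{equation}
It remains to bound the dimensions at the two ends of this chain.

The slice at $\nu$ has length $P_D\cdot C$, so $C\in\Null(P_D)$ exactly when $\ell=1$. Hence $V_\nu$ is orthogonal to $\#\Null(P_D)-(2-\ell)$ curves of $\Null(P_D)$. These are independent by Lemma~\ref{lem:hodge}(1), so
\begin{equation}\label{eq:left}
\dim V_\nu\le\rho_D(S)+2-\ell .
\end{equation}

At the other end, we claim that
\begin{equation}\label{eq:right}
\dim V_t\ge r\qquad\text{for all }t\in T.
\end{equation}
Suppose that $\dim V_t=1$, so that $P_u\equiv c_uP_t$ with $c_u>0$ for all $u\ge t$ in $T$. Fix a rational $\delta>0$ with $P_t-\delta C$ big. Then
\[
D-(u+c_u\delta)C\equiv c_u(P_t-\delta C)+N_u
\]
is big, whence $c_u\delta\le\mu-u$. The length $c_uP_t\cdot C$ of the slice at $u$ therefore tends to $0$ as $u\to\mu$. By convexity the slice at $\mu$ is a point, so $r=1$. This proves \eqref{eq:right}.

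Now \eqref{eq:chain}, \eqref{eq:left} and \eqref{eq:right} give $m\le\rho_D(S)+2-\ell-r$. A vertical line contains at most two vertices, so there are at most $2(\rho_D(S)+2-\ell-r)+\ell+r$ in all. A compact convex set with finitely many extreme points is their convex hull, so $\Delta$ is a polygon.
\end{proof}

\begin{remark}
The bound $2\rho(S)+1$ of \cite{RS} for flags on $S$ follows as well: either $\ell=2$, or $C\in\Null(P_D)$ and then $\rho_D(S)<\rho(S)$.
\end{remark}

\section{Infinitesimal flags centered at a node}
\label{sec:node}

For Theorem~\ref{thm:B} we use the flags constructed in \cite[Section 6]{MNR}. We shorten the argument by computing only the left part of the polygon and then comparing areas. The one additional input is \cite[Theorem A]{LM09}: for a big and nef divisor $D$ and a flag on a smooth projective surface, the body has area $D^2/2$. When the nodal curve is linearly equivalent to a multiple of $D$, the quadrilaterals below are also computed by A.~Ito \cite[Section 5]{Ito}.

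Let $D$ be an ample divisor on a smooth projective surface $S$, and let $\Gamma\subset S$ be an ample curve with an ordinary node. Put
\[
h(a)=\frac{(D-a\Gamma)\cdot\Gamma}{k+1},
\]
where the integer $k>\Gamma^2$ is so large that $D-h(0)\Gamma$ is ample. Let $\pi:\tilde S\to S$ be the composition of $k$ blowups. The first is centered at the node, and each later one at the point where the strict transform of one fixed branch meets the latest exceptional curve. The exceptional curves $E_1,\dots,E_k$ on $\tilde S$ form a chain with self-intersections $-2,\dots,-2,-1$. The strict transform $\tilde\Gamma=\pi^*\Gamma-\sum_i(i+1)E_i$ meets the chain transversally in two points, one on $E_1$ and one on $E_k$. Let $v$ be given by the flag $C=E_k$, $\{p\}=C\cap\tilde\Gamma$.

\begin{proposition}\label{pro:node}
The polygon $\Delta_v(D)$ has at least four vertices. If it has exactly four, then $D$ and $\Gamma$ are numerically proportional.
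\end{proposition}

\begin{proof}
We use Notation~\ref{notation} for $\pi^*D$, so that $\nu=0$. The effective divisors
\[
F=\sum_{i=1}^k\frac ikE_i,\qquad
Z=\pi^*\Gamma-(k+1)F=\tilde\Gamma+\sum_{i=1}^{k-1}\Bigl(1-\frac ik\Bigr)E_i
\]
are orthogonal to $E_1,\dots,E_{k-1}$, and
\[
v(F)=(1,0),\quad v(Z)=(0,1),\quad F\cdot C=-\frac1k,\quad F\cdot\tilde\Gamma=\frac{k+1}{k}.
\]
For rational $a,w\ge0$, set $t=(k+1)a+kw$ and
\[
P=\pi^*D-tF-aZ=\pi^*\Bigl(D-\frac{t}{k+1}\Gamma\Bigr)+\frac{kw}{k+1}Z .
\]
Then $P\cdot E_i=0$ for $i<k$, $P\cdot C=w$, and $P\cdot Z=P\cdot\tilde\Gamma=(k+1)(h(a)-w)$.

Assume that $t\le D\cdot\Gamma$ and $w\le h(a)$. Then $P$ is the pullback of an ample divisor plus a nonnegative multiple of $Z$, and it has nonnegative degree on the components of $Z$. So $P$ is big and nef. If moreover $a=0$ or $w=h(a)$, then $P$ is orthogonal to the effective divisor $t(F-C)+aZ$, so $P=P_t$ and $M_t=tF+aZ$. By Proposition~\ref{pro:slices}, the slice at $t$ is then
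\[
\{t\}\times[a,a+w]=\{t\}\times\Bigl[a,\frac{t-a}{k}\Bigr].
\]

The choice $a=0$, $0\le w\le h(0)$ gives the slices for $0\le t\le\tau$, where $\tau=kh(0)<D\cdot\Gamma$. The choice $w=h(a)$ with $a>0$ small gives the slices just to the right of $\tau$, because $t(a)=(k+1)a+kh(a)$ has positive slope when $k>\Gamma^2$. The boundary of $\Delta$ thus follows the lines $y=0$ and $y=t/k$ up to $t=\tau$, and leaves both of them there. This gives two interior vertices, hence at least four in all.

If there are exactly four, the length of the slice is affine on $[\tau,\mu]$ and vanishes at $\mu$. It equals $h(a)$ at $t(a)$, and $h$ vanishes at $a=(D\cdot\Gamma)/\Gamma^2$, so $\mu=(k+1)(D\cdot\Gamma)/\Gamma^2$. Comparing areas, we obtain
\[
D^2=2\operatorname{area}(\Delta)=\mu\,h(0)=\frac{(D\cdot\Gamma)^2}{\Gamma^2}.
\]
By the Index Theorem, $D$ and $\Gamma$ are numerically proportional.
\end{proof}

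\begin{proof}[Proof of Theorem~\ref{thm:B}]
For any ample divisor $H$ and $n\gg0$, the system $|nH|$ contains a curve $\Gamma$ with an ordinary node. Indeed, if $\sigma$ is the blowup of a point, with exceptional curve $E$, we can take the image of a general member of the very ample system $|n\sigma^*H-2E|$.

If $\rho(S)>1$, choose $H$ not numerically proportional to $D$. Then Proposition~\ref{pro:node} gives at least five vertices. If $\rho(S)=1$, it gives at least four, hence exactly four by Theorem~\ref{thm:A}. In that case any flag on $S$ itself has $\ell=2$, so its body has at most three vertices by Theorem~\ref{thm:bound}. Having positive area, it is a triangle.
\end{proof}

\end{document}
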